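\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\setlist{nosep}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LN}{\mathscr{L}^N}
\newcommand{\MZ}{\mathcal{M}_1(\mathcal{Z})}
\newcommand{\MNZ}{\mathcal{M}_1^N(\mathcal{Z})}
\newcommand{\CZ}{C_0(\mathcal{Z})}
\newcommand{\lu}{\overline{\lambda}}
\newcommand{\ld}{\underline{\lambda}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof that the quasipotential is the rate function of the invariant measure of countable-state mean-field interacting particle systems}
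\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Yasodharan and Sundaresan states that the invariant measures of certain countable-state mean-field particle systems satisfy the large deviation principle, with the Freidlin-Wentzell quasipotential as the rate function. This paper gives a short and self-contained proof that needs neither a process-level large deviation principle nor a change of measure. The lower bound comes from differentiating one Laplace integral of the invariant measure along a trajectory. The upper bound comes from a limit of sample paths of the stationary process. The proof dispenses with one of the original assumptions. It also shows that the finite-horizon and infinite-horizon quasipotentials are equal, which had been left open.
\end{abstract}

\section{Introduction}

Large deviations of the invariant measure of a small-noise Markov process are usually obtained in two stages. One proves a large deviation principle (LDP) for trajectories, uniformly in the initial condition, and then transfers it to the stationary regime \cite{FW,Sowers,CR}. Yasodharan and Sundaresan \cite{YS} took this route for a class of mean-field particle systems with countably many states, and identified the rate function as the Freidlin-Wentzell quasipotential. They also gave closely related systems for which the rate function is not the quasipotential. We prove their theorem by working directly with the invariant measure, so that the first stage is not needed.

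We begin with the model. Let $\Z=\{0,1,2,\ldots\}$ and let $\E$ be a set of directed edges on $\Z$. We write $\MZ$ for the probability measures on $\Z$, with the $\ell^1$ (total variation) norm $\|\cdot\|$, and $\MNZ$ for the countable subset of empirical measures of $N$ particles. A particle jumps along $(z,z')\in\E$ at rate $\lambda_{z,z'}(\xi)$ when the empirical measure is $\xi$. The empirical measure is then a Markov chain $\mu^N$ on $\MNZ$ with generator
\begin{align*}
\LN w(\xi)=\sum_{(z,z')\in\E}N\xi(z)\lambda_{z,z'}(\xi)\Big[w\Big(\xi+\frac{\delta_{z'}-\delta_z}{N}\Big)-w(\xi)\Big].
\end{align*}
Its mean-field limit is the McKean-Vlasov equation
\begin{align}
\dot\mu_t=F(\mu_t),\qquad F(\xi)\coloneqq\sum_{(z,z')\in\E}\xi(z)\lambda_{z,z'}(\xi)(\delta_{z'}-\delta_z).
\label{eq:mve}
\end{align}

Let $\CZ$ be the space of finitely supported functions on $\Z$, and put $\ip{v}{\alpha}=\sum_z v(z)\alpha(z)$. For $\xi\in\MZ$, bounded $\alpha:\Z\to\R$, and arbitrary $v:\Z\to\R$, define
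\begin{align*}
H(\xi,\alpha)&\coloneqq\sum_{(z,z')\in\E}\xi(z)\lambda_{z,z'}(\xi)\big(e^{\alpha(z')-\alpha(z)}-1\big),\\
L(\xi,v)&\coloneqq\sup_{\alpha\in\CZ}\{\ip{v}{\alpha}-H(\xi,\alpha)\}\geq0.
\end{align*}
The \emph{cost} of a trajectory $\varphi$ in $\MZ$ on a time interval $I$ is
\begin{align*}
S_I(\varphi)\coloneqq\int_I L(\varphi_t,\dot\varphi_t)\,dt
\end{align*}
if every coordinate $t\mapsto\varphi_t(z)$ is locally absolutely continuous, and $S_I(\varphi)\coloneqq\infty$ otherwise. This is the functional \cite[(2.5)]{YS} with its terms regrouped.

\subsection{Assumptions and main result}

\subsubsection{Assumptions}

The assumptions on the particle system are those of \cite{YS}.
\begin{enumerate}[label=(A\arabic*)]
\item\label{a1} $\E$ consists of the forward edges $(z,z+1)$, $z\geq0$, and the backward edges $(z,0)$, $z\geq1$.
\item\label{a2} For some constants $0<\ld\leq\lu<\infty$, all the functions $(z+1)\lambda_{z,z+1}(\cdot)$ and $\lambda_{z,0}(\cdot)$ take values in $[\ld,\lu]$.
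\item\label{a3} These functions are Lipschitz on $\MZ$, with a common Lipschitz constant.
\end{enumerate}
They make \eqref{eq:mve} well posed (see Section~\ref{sec:notation}), and we write $\mu_\nu$ for the solution that starts at $\nu$. We make one assumption on these solutions.
\begin{enumerate}[label=(B)]
\item\label{b} Equation \eqref{eq:mve} has an equilibrium $\xi^*$ such that $\mu_\nu(t)\to\xi^*$ as $t\to\infty$, for every $\nu\in\MZ$.
\end{enumerate}
This follows from assumption (B1) of \cite{YS}, the global asymptotic stability of $\xi^*$. We do not need their assumption (B2), which asks for uniform convergence of the $z\log z$ moment of $\mu_\nu(t)$. The quasipotential is
\begin{align*}
V(\xi)\coloneqq\inf\{S_{[0,T]}(\varphi):T>0,\ \varphi_0=\xi^*,\ \varphi_T=\xi\},\qquad\xi\in\MZ.
\end{align*}

\subsubsection{Main result}

We first record that the invariant measures exist. Put $\vartheta(z)=z\log z$, with $\vartheta(0)=0$. The sets $\K_M\coloneqq\{\xi\in\MZ:\ip{\xi}{\vartheta}\leq M\}$ are compact, by Prohorov's theorem and Fatou's lemma.

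\begin{proposition}\label{prop:tight}
Assume \ref{a1} and \ref{a2}. Then $\mu^N$ has exactly one invariant probability measure $\wp^N$. There is a constant $C_1$ such that $\wp^N(\MZ\setminus\K_M)\leq e^{-N(M/2-C_1)}$ for all $N\geq1$ and $M>0$. In particular, $\{\wp^N\}$ is exponentially tight.
\end{proposition}

The first assertion of the next theorem contains \cite[Theorem~1.1]{YS}.

\begin{theorem}\label{thm:main}
Assume \ref{a1}--\ref{a3} and \ref{b}. Then $\{\wp^N\}$ satisfies the LDP on $\MZ$ with rate function $V$. That is, $V$ has compact level sets, and for all open $G$ and closed $A$,
\begin{align*}
\liminf_{N\to\infty}\frac1N\log\wp^N(G)\geq-\inf_G V,\qquad\limsup_{N\to\infty}\frac1N\log\wp^N(A)\leq-\inf_A V.
\end{align*}
Moreover,
\begin{align}
V(\xi)=\inf\{S_{(-\infty,0]}(\varphi):\varphi_0=\xi\},
\label{eq:past}
\end{align}
and the infimum is unchanged if one also requires $\varphi_t\to\xi^*$ as $t\to-\infty$.
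\end{theorem}

By exponential tightness, the LDP holds along subsequences. It is therefore enough to show that the rate function $W$ of any such subsequence equals $V$. We do so in three steps.
\begin{enumerate}
\item Along any trajectory, $W$ increases by at most the cost (Lemma~\ref{lem:lower}). This gives $W\leq V$. Besides exponential tightness, the only probabilistic input is the identity $\int\LN w\,d\wp^N=0$.
\item Every trajectory on $(-\infty,0]$ that ends at $\xi$ costs at least $V(\xi)$ (Lemma~\ref{lem:past}). This step is deterministic.
\item Some trajectory on $(-\infty,0]$ that ends at $\xi$ costs at most $W(\xi)$ (Lemma~\ref{lem:upper}). Together with the second step, this gives $V\leq W$.
\end{enumerate}
The level sets of $V$ are then compact because those of $W$ are.

\subsection{Discussion}

The proof in \cite{YS} rests on a uniform process-level LDP, obtained by adapting the arguments of \cite{Leonard,BS}, and on a representation of the cost by controlled jump rates. Neither is used here. One explicit test function (Lemma~\ref{lem:lyap}) replaces the couplings used there for exponential tightness, and it also controls the tails of trajectories. One explicit trajectory (Lemma~\ref{lem:connect}) replaces the finiteness and continuity lemmas for $V$.

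These two lemmas also show the role of the $1/z$ decay in \ref{a2}. By the first, carrying a unit of mass to a large state $z$ costs at least of order $\vartheta(z)$, however much time is allowed. By the second, it can be done in a fixed time at a cost of the same order. This is the reason for \eqref{eq:past}, which answers a question raised in \cite[Section~1.3]{YS}.

\subsection{Related literature}

The closest work is \cite{YS}, and we know of no other proof of its main theorem. The weight $\vartheta$ is taken from there. So is the idea that points near $\xi^*$ with controlled $\vartheta$-tails can be reached cheaply, by sending surplus mass to $0$ and then forward.

Identifying subsequential rate functions is the method of Puhalskii \cite{Puh}, and Borkar and Sundaresan \cite{BS} used it for finite-state mean-field models. Both start from a process-level LDP. The general theorem of \cite{Puh} also requires cheap connections between all nearby points, which are not available here. Trajectories with an infinite past appear in Sowers \cite{Sowers} and in Cerrai and R\"ockner \cite{CR}. A recent criterion of Bai, Feng and Zhao \cite{BFZ} for stochastic partial differential equations uses them too, and takes a uniform finite-time LDP and a finite-path approximation property as hypotheses. Exponential martingales and the dual form of the cost are standard tools for upper bounds; see Dawson and G\"artner \cite{DG}.

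Our lower bound is modelled on the theory of Hamilton-Jacobi equations, although it uses no result from that theory. It is a finite-$N$ version of regularisation by infimal convolution, as used for semicontinuous solutions by Barron and Jensen \cite{BJ}. Gao and Liu \cite{GL} obtained solutions of this kind from reversible invariant measures of chemical reaction networks. The one-sided quadratic penalty of Section~\ref{sec:lower}, and the sign observation in Lemma~\ref{lem:penalty}(i), come from Kraaij's comparison principle for finite-state mean-field models \cite{Kraaij}. Our contribution in that section is to combine this penalty with the invariance identity, which controls the exponential terms of $H$.

\subsection{Organisation}

Section~\ref{sec:prelim} collects elementary facts about the cost, and Section~\ref{sec:tight} proves Proposition~\ref{prop:tight}. The three steps above occupy Sections~\ref{sec:lower}, \ref{sec:V} and \ref{sec:upper}. They are put together in Section~\ref{sec:proof}.

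\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and elementary bounds}\label{sec:notation}

We write $u^+=\max\{u,0\}$ and $u\wedge u'=\min\{u,u'\}$, and apply these operations to functions on $\Z$ pointwise. By \ref{a1}--\ref{a3}, there is a constant $c$ such that
\begin{align}
\sum_{z':(z,z')\in\E}\lambda_{z,z'}(\xi)\leq2\lu,\qquad|\lambda_{z,z'}(\xi)-\lambda_{z,z'}(\zeta)|\leq c\|\xi-\zeta\|\,\lambda_{z,z'}(\zeta).
\label{eq:rates}
\end{align}
Hence $H(\cdot,\alpha)$ is continuous and $-2\lu\leq H(\xi,\alpha)\leq2\lu e^{\sup\alpha-\inf\alpha}$. Also, $\|F\|\leq4\lu$, and $F$ is Lipschitz with constant $C_F=4\lu(1+c)$. Since $\xi\mapsto\xi+F(\xi)/(2\lu)$ maps $\MZ$ into itself, Picard iteration gives a unique global solution of \eqref{eq:mve} from each initial point.

The inequality $e^u-1\geq u$ gives $H(\xi,\alpha)\geq\ip{F(\xi)}{\alpha}$, so solutions of \eqref{eq:mve} have zero cost. In the other direction, we have
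\begin{align}
\|v-F(\xi)\|\leq L(\xi,v)/\theta+8\lu\theta,\qquad0<\theta\leq1/2.
\label{eq:speed}
\end{align}
To see this, take $\alpha=\theta\operatorname{sgn}(v-F(\xi))\mathbf 1_{\{0,\ldots,R\}}$ in the definition of $L$, use $e^u-1\leq u+u^2$ for $|u|\leq1$, and let $R\to\infty$. In particular, along a trajectory of finite cost $\|\dot\varphi_t\|$ is locally integrable, so the trajectory is locally absolutely continuous in norm.

\subsection{Two results from large deviation theory}\label{sec:facts}

We use two textbook results, stated for probability measures $P^N$ on a complete separable metric space.
\begin{itemize}
\item (Relative compactness \cite[Lemma~4.1.23]{DZ}). If $\{P^N\}$ is exponentially tight, then every subsequence has a further subsequence that satisfies the LDP, at speed $N$, with a rate function whose level sets are compact.
\item (Varadhan's lemma \cite[Theorem~4.3.1]{DZ}). If the LDP holds with such a rate function $W$, then $-\frac1N\log\int e^{-N\Phi}\,dP^N\to\inf(W+\Phi)$ for every bounded continuous $\Phi$.
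\end{itemize}
A function $W$ with compact level sets that governs the LDP for a subsequence of $\{\wp^N\}$ will be called a \emph{limit rate function}. It is lower semicontinuous and vanishes somewhere. When $W$ is under discussion, $N$ runs along its subsequence.

\subsection{Test functions and the cost}

A \emph{test function} is a map $(t,z)\mapsto f_t(z)$ that is continuously differentiable in $t$ and, for some $R$, satisfies $f_t(z)=f_t(R)$ for all $t$ and all $z\geq R$. Elements of $\CZ$ are test functions that do not depend on $t$. For a trajectory $\varphi$ that is right continuous with left limits, set
\begin{align*}
J^f_{[a,b]}(\varphi)\coloneqq\ip{\varphi_b}{f_b}-\ip{\varphi_a}{f_a}-\int_a^b\big(\ip{\varphi_t}{\partial_tf_t}+H(\varphi_t,f_t)\big)\,dt.
\end{align*}
The chain $\mu^N$ has total jump rate at most $2\lu N$, and $\LN e^{N\ip{\cdot}{\alpha}}=NH(\cdot,\alpha)e^{N\ip{\cdot}{\alpha}}$ for bounded $\alpha$. So $b\mapsto\exp\{NJ^f_{[a,b]}(\mu^N)\}$ is the usual exponential martingale \cite[Chapter~4, Lemma~3.2]{EK}, and
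\begin{align}
\mathbb E\big[\exp\{NJ^f_{[a,b]}(\mu^N)\}\,\big|\,\mu^N_t,\ t\leq a\big]=1.
\label{eq:mart}
\end{align}
Subtracting $f_t(R)$ from $f_t$ does not change $J^f$, and makes $f_t$ finitely supported. The product rule and the definition of $L$ then give
\begin{align}
J^f_{[a,b]}(\varphi)\leq S_{[a,b]}(\varphi).
\label{eq:JS}
\end{align}
We need the following converse.

\begin{lemma}\label{lem:dual}
Let $\varphi:(-\infty,0]\to\MZ$ be continuous and let $s<\infty$. Suppose that
\begin{align}
\sum_{i=1}^nJ^{\alpha_i}_{[t_{i-1},t_i]}(\varphi)\leq s
\label{eq:sum}
\end{align}
for all $n\geq1$, all rational $t_0<\cdots<t_n\leq0$, and all rational-valued $\alpha_1,\ldots,\alpha_n\in\CZ$. Then $S_{(-\infty,0]}(\varphi)\leq s$.
\end{lemma}

\begin{proof}
By continuity, \eqref{eq:sum} holds without the rationality restrictions. Given finitely many disjoint intervals $(a_i,b_i)$, choose the functions $\pm\theta\mathbf 1_{\{z\}}$ on them and $0$ on the gaps. This gives
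\begin{align*}
\theta\sum_i|\varphi_{b_i}(z)-\varphi_{a_i}(z)|\leq s+2\lu e^\theta\sum_i(b_i-a_i)\qquad\text{for all }\theta>0,
\end{align*}
so every coordinate is absolutely continuous.

Now cut $(-\infty,0]$ into intervals $I$ of length $1/n$, and let $\ell_n(t)=n\sup_{\alpha\in\CZ}J^\alpha_I(\varphi)\geq0$ for $t\in I$. By \eqref{eq:sum}, $\int\ell_n\,dt\leq s$. If all coordinates are differentiable at $t$, then for each $\alpha$ the quantity $nJ^\alpha_I(\varphi)$, with $I\ni t$, converges to $\ip{\dot\varphi_t}{\alpha}-H(\varphi_t,\alpha)$. Thus $\liminf_n\ell_n(t)\geq L(\varphi_t,\dot\varphi_t)$ for almost every $t$, and Fatou's lemma finishes the proof.
\end{proof}

\section{Invariant measure: Existence and exponential tightness}\label{sec:tight}

We start with an estimate that will be used twice: here through \eqref{eq:mart}, and in Section~\ref{sec:V} through \eqref{eq:JS}. Let $\kappa=\ld/2$, $g=e^{\vartheta/2}$, and $g_m=g\wedge m$ for $m\geq1$.

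\begin{lemma}\label{lem:lyap}
There is a constant $C_1$ with the following property. For $a<b$, $\varepsilon>0$ and $m\geq1$, the test function $f_t=\log(1+\varepsilon e^{\kappa(t-b)}g_m)$ satisfies, for every $\varphi$,
\begin{align*}
\ip{\varphi_b}{\log(1+\varepsilon g_m)}\leq J^f_{[a,b]}(\varphi)+\varepsilon\big(C_1+me^{-\kappa(b-a)}\big).
\end{align*}
\end{lemma}

\begin{proof}
Since $\vartheta(z+1)-\vartheta(z)\leq1+\log(z+1)$, we have $g_m(z+1)\leq\sqrt{e(z+1)}\,g_m(z)$. Also $g_m\geq g_m(0)=1$. So \ref{a2} gives
\begin{align*}
D(z)\coloneqq\kappa g_m(z)+\sum_{z':(z,z')\in\E}\lambda_{z,z'}(\xi)\big(g_m(z')-g_m(z)\big)\leq\ld+\Big(\lu\sqrt{\frac{e}{z+1}}-\kappa\Big)^+g(z).
\end{align*}
The positive part vanishes for large $z$. Hence $D(z)\leq\kappa C_1$ for a constant $C_1>0$ that does not depend on $z$, $m$ or $\xi$. Therefore
\begin{align*}
\ip{\xi}{\partial_tf_t}+H(\xi,f_t)=\sum_z\xi(z)\frac{\varepsilon e^{\kappa(t-b)}D(z)}{1+\varepsilon e^{\kappa(t-b)}g_m(z)}\leq\varepsilon\kappa C_1e^{\kappa(t-b)}.
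\end{align*}
Integrate over $[a,b]$ and use $f_a\leq\varepsilon me^{-\kappa(b-a)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Let $w_m(\xi)=\exp\{N\ip{\xi}{\log(1+g_m)}\}$. Lemma~\ref{lem:lyap} with $\varepsilon=1$ and \eqref{eq:mart} show that, for any initial law,
\begin{align}
\limsup_{T\to\infty}\mathbb E\,w_m(\mu^N_T)\leq e^{NC_1}\qquad\text{for all }m\geq1.
\label{eq:moment}
\end{align}
The chain is irreducible, since every state leads to $\delta_0$ and can be reached from it. If it were not positive recurrent, the probability that $\mu^N_T$ lies in a given finite set would tend to $0$. But $w_m\geq m$ outside a finite subset of $\MNZ$, so this would contradict \eqref{eq:moment} for $m>e^{NC_1}$. Hence $\wp^N$ exists and is unique. Taking $\wp^N$ as the initial law in \eqref{eq:moment} and letting $m\to\infty$, we get $\int e^{N\ip{\xi}{\vartheta}/2}\,\wp^N(d\xi)\leq e^{NC_1}$. Markov's inequality gives the stated bound.
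\end{proof}

\section{The LDP lower bound}\label{sec:lower}

In this section we bound the growth of a limit rate function along a trajectory. The idea is to localise $\wp^N$ near the moving point $\varphi_t$ by means of a penalty, and to differentiate in $t$. For $x,y\in\MZ$ and $k>0$, define
\begin{align*}
\Psi(x,y)\coloneqq\frac12\sum_z\big((y(z)-x(z))^+\big)^2,\qquad p=p(x,y)\coloneqq-k(y-x)^+.
\end{align*}
The function $\Psi$ is bounded and continuous. As $x$ and $y$ have the same mass, it vanishes only when $x=y$. The function $p$ is the gradient of $k\Psi$ in $x$, and also the gradient of $-k\Psi$ in $y$. Note that $-k\leq p\leq0$, and that $p\in\CZ$ whenever $y\in\MNZ$.

\begin{lemma}\label{lem:penalty}
Let $x\in\MZ$, $k>0$, and $C_2=2\lu(1+2c)$.
\begin{enumerate}[label=(\roman*)]
\item If $\|x-y\|\leq\eta$, then $H(x,p)\leq(1+c\eta)H(y,p)+C_2\eta$.
\item With $w(y)=e^{-Nk\Psi(x,y)}$, we have
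\begin{align*}
\int H(y,p(x,y))\,w(y)\,\wp^N(dy)\leq2\lu(e^{k/N}-1)\int w\,d\wp^N.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For every edge $(z,z')$,
\begin{align*}
(x(z)-y(z))\big(e^{p(z')-p(z)}-1\big)\leq|x(z)-y(z)|.
\end{align*}
Indeed, if $x(z)\geq y(z)$, then $p(z)=0\geq p(z')$ and the left side is nonpositive. If $x(z)<y(z)$, it suffices that the second factor is at least $-1$. Using this and then \eqref{eq:rates}, we obtain
\begin{align*}
H(x,p)&\leq\sum_{(z,z')\in\E}y(z)\lambda_{z,z'}(x)\big(e^{p(z')-p(z)}-1\big)+2\lu\eta\\
&\leq H(y,p)+c\eta\sum_{(z,z')\in\E}y(z)\lambda_{z,z'}(y)\big(e^{p(z')-p(z)}+1\big)+2\lu\eta.
\end{align*}
The last sum is at most $H(y,p)+4\lu$.

(ii) The derivative of $u\mapsto(u^+)^2/2$ is $1$-Lipschitz. So for a jump from $y$ to $y'=y+(\delta_{z'}-\delta_z)/N$, Taylor's formula gives $w(y')/w(y)\geq e^{p(z')-p(z)-k/N}$. Summing over the edges,
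\begin{align*}
\frac1N\LN w(y)\geq e^{-k/N}\big(H(y,p)-2\lu(e^{k/N}-1)\big)w(y).
\end{align*}
The function $w$ and the jump rates are bounded, so the left side has integral zero under $\wp^N$.
\end{proof}

We can now carry out the first step.

\begin{lemma}\label{lem:lower}
Let $W$ be a limit rate function. For every trajectory $\varphi$ on $[0,T]$,
\begin{align*}
W(\varphi_T)\leq W(\varphi_0)+S_{[0,T]}(\varphi).
\end{align*}
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Fix a number $M$ larger than it, and fix $\eta>0$. By Proposition~\ref{prop:tight}, there is a compact set $K$ with $\wp^N(\MZ\setminus K)\leq e^{-N(M+1)}$ for all $N$. The function $\Psi$ is positive on the compact set $\{(x,y)\in\varphi([0,T])\times K:\|x-y\|\geq\eta\}$. Let $k$ be so large that $k\Psi\geq M+1$ there, and define
\begin{align*}
Z_N(t)=e^{-NM}+\int e^{-Nk\Psi(\varphi_t,y)}\,\wp^N(dy),\qquad q_t(dy)=\frac{e^{-Nk\Psi(\varphi_t,y)}}{Z_N(t)}\,\wp^N(dy).
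\end{align*}
The measure $q_t$ has mass at most $1$. Since $Z_N(t)\geq e^{-NM}$, the choices of $K$ and $k$ give
\begin{align}
q_t\{y:\|\varphi_t-y\|\geq\eta\}\leq2e^{-N}.
\label{eq:conc}
\end{align}

For $y\in\MNZ$, the function $t\mapsto k\Psi(\varphi_t,y)$ is a finite sum of absolutely continuous functions. Its derivative is $\ip{\dot\varphi_t}{p}$, where $p=p(\varphi_t,y)\in\CZ$, and is bounded in absolute value by the integrable function $k\|\dot\varphi_t\|$. By Fubini's theorem, $u_N\coloneqq-\frac1N\log Z_N$ is absolutely continuous, and for almost every $t$,
\begin{align*}
\dot u_N(t)=\int\ip{\dot\varphi_t}{p}\,q_t(dy)\leq L(\varphi_t,\dot\varphi_t)+\int H(\varphi_t,p)\,q_t(dy).
\end{align*}
Here we used the definition of $L$ and the fact that $L\geq0$. To bound the last integral, apply Lemma~\ref{lem:penalty}(i) where $\|\varphi_t-y\|<\eta$. Elsewhere, use \eqref{eq:conc} and $-2\lu\leq H(\cdot,p)\leq2\lu e^k$. This gives
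\begin{align*}
\int H(\varphi_t,p)\,q_t(dy)\leq(1+c\eta)\int H(y,p)\,q_t(dy)+C_2\eta+4\lu(e^k+1+c\eta)e^{-N}.
\end{align*}
By Lemma~\ref{lem:penalty}(ii), the integral on the right is at most $2\lu(e^{k/N}-1)$. Hence, as $N\to\infty$,
\begin{align*}
u_N(T)\leq u_N(0)+S_{[0,T]}(\varphi)+C_2\eta T+o(1).
\end{align*}

By Varadhan's lemma, $u_N(t)\to M\wedge W_k(\varphi_t)$, where $W_k(x)\coloneqq\inf_y\{W(y)+k\Psi(x,y)\}\leq W(x)$. Thus
\begin{align*}
M\wedge W_k(\varphi_T)\leq W(\varphi_0)+S_{[0,T]}(\varphi)+C_2\eta T.
\end{align*}
We have $W_k(x)\uparrow W(x)$ as $k\to\infty$. Indeed, if $W_k(x)$ stays bounded, then near-minimisers $y_k$ lie in a compact level set of $W$ and satisfy $\Psi(x,y_k)\to0$, so $y_k\to x$ and lower semicontinuity applies. Let $k\to\infty$ and then $\eta\to0$. By the choice of $M$, the lemma follows.
\end{proof}

\section{Properties of the quasipotential}\label{sec:V}

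This section is deterministic. We first bound $V$ near $\xi^*$, and then compare $V$ with the cost of trajectories that have an infinite past.

\subsection{A small cost connection}

\begin{lemma}\label{lem:connect}
Let $0<h\leq1/\ld$ and $c_h=1+\log(1/(\ld h))$. For every $\zeta\in\MZ$,
\begin{align*}
V(\zeta)\leq4\lu h+2(1+c_h)\ip{(\zeta-\xi^*)^+}{1+\vartheta}.
\end{align*}
In particular, $V(\zeta_n)\to0$ whenever $\ip{(\zeta_n-\xi^*)^+}{1+\vartheta}\to0$.
\end{lemma}

\begin{proof}
We use the following bound on $L$. Suppose that $v=\sum_im_ir_i(\delta_{z_i'}-\delta_{z_i})$, where $(z_i,z_i')\in\E$, $m_i\geq0$, $r_i>0$, $\sum_im_ir_i<\infty$ and $\sum_im_i\delta_{z_i}\leq\xi$. In words, parcels of $\xi$ with masses $m_i$ move along edges at rates $r_i$. Writing $\lambda_i=\lambda_{z_i,z_i'}(\xi)$, we have $H(\xi,\alpha)\geq\sum_im_i\lambda_ie^{\alpha(z_i')-\alpha(z_i)}-2\lu$. Since $ru-\lambda e^u\leq r\log(r/\lambda)$ for all real $u$,
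\begin{align}
L(\xi,v)\leq2\lu+\sum_im_ir_i\big(\log(r_i/\lambda_i)\big)^+.
\label{eq:parcel}
\end{align}

Let $\chi=\xi^*\wedge\zeta$, $\rho^-=\xi^*-\chi$ and $\rho^+=\zeta-\chi$, so that $\|\rho^-\|=\|\rho^+\|$. We may assume that $\ip{\rho^+}{\vartheta}<\infty$. The trajectory holds $\chi$ fixed and has two stages, each of duration $h$. Note that $c_h=\frac1h\int_0^h\log\frac1{\ld(h-t)}\,dt$, and that the integrand is nonnegative.

In the first stage, $\rho^-$ moves to $0$:
\begin{align*}
\varphi_t=\chi+(1-t/h)\rho^-+(t/h)\|\rho^-\|\delta_0,\qquad0\leq t\leq h.
\end{align*}
For each $z\geq1$, a parcel of mass $(1-t/h)\rho^-(z)$ moves along $(z,0)$ at rate $1/(h-t)$. By \eqref{eq:parcel}, this stage costs at most $2\lu h+c_h\|\rho^-\|$.

In the second stage, this mass moves forward to form $\rho^+$. Let $B_{n,t}$ be the binomial law with $n$ trials and success probability $t/h$, and set
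\begin{align*}
\varphi_{h+t}=\chi+\sum_{n\geq0}\rho^+(n)B_{n,t},\qquad0\leq t\leq h.
\end{align*}
This starts where the first stage ends, and $\varphi_{2h}=\zeta$. For $t<h$,
\begin{align*}
\dot B_{n,t}=\sum_{z<n}B_{n,t}(z)\frac{n-z}{h-t}(\delta_{z+1}-\delta_z),\qquad\sum_{z<n}B_{n,t}(z)\frac{n-z}{h-t}=\frac nh.
\end{align*}
Since $\sum_nn\rho^+(n)<\infty$, the trajectory is Lipschitz and can be differentiated term by term. For $z<n$, a parcel of mass $\rho^+(n)B_{n,t}(z)$ moves along $(z,z+1)$ at rate $(n-z)/(h-t)$. By \ref{a2}, the ratio of this rate to $\lambda_{z,z+1}$ is at most $n^2/(\ld(h-t))$. By \eqref{eq:parcel}, this stage costs at most $2\lu h+\sum_n\rho^+(n)(2\vartheta(n)+c_hn)$.

Adding the two costs and using $1+n\leq2+\vartheta(n)$ gives the bound. For the last assertion, take the limit along $\zeta_n$ and then let $h\to0$.
\end{proof}

\subsection{Trajectories with an infinite past}

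\begin{lemma}\label{lem:past}
Every trajectory $\varphi$ on $(-\infty,0]$ satisfies $V(\varphi_0)\leq S_{(-\infty,0]}(\varphi)$.
\end{lemma}

\begin{proof}
Assume that the cost is finite, and write $\sigma(t)=S_{(-\infty,t]}(\varphi)$. Then $\sigma(t)\to0$ as $t\to-\infty$.

We first control the tails of $\varphi_t$. Apply Lemma~\ref{lem:lyap} and \eqref{eq:JS} on $[a,t]$ with $\varepsilon=e^{-R/2}$, and let $a\to-\infty$ and then $m\to\infty$. Since $\log(1+\varepsilon g)\geq(\vartheta-R)^+/2$, we get
\begin{align}
\ip{\varphi_t}{(\vartheta-R)^+}\leq2\sigma(t)+2C_1e^{-R/2},\qquad t\leq0,\ R\geq0.
\label{eq:tail}
\end{align}

Next we find times at which $\varphi$ is close to $\xi^*$. By \eqref{eq:tail} with $R=0$, the trajectory stays in a compact set $\K_M$. So there are times $r_n\to-\infty$ such that $\varphi_{r_n}$ converges to some $\nu\in\MZ$. Fix $T>0$. By \eqref{eq:speed} and Gr\"onwall's inequality, for large $n$ and $0<\theta\leq1/2$,
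\begin{align*}
\|\varphi_{r_n+T}-\mu_\nu(T)\|\leq e^{C_FT}\big(\|\varphi_{r_n}-\nu\|+\sigma(r_n+T)/\theta+8\lu\theta T\big).
\end{align*}
Letting $n\to\infty$ and then $\theta\to0$ shows that $\varphi_{r_n+T}\to\mu_\nu(T)$. By \ref{b} and a diagonal choice, there are times $t_n\to-\infty$ with $\varphi_{t_n}\to\xi^*$.

Finally, \eqref{eq:tail} gives, for every $R\geq0$,
\begin{align*}
\ip{(\varphi_{t_n}-\xi^*)^+}{1+\vartheta}\leq(1+R)\|\varphi_{t_n}-\xi^*\|+2\sigma(t_n)+2C_1e^{-R/2}.
\end{align*}
So the left side tends to $0$, and $V(\varphi_{t_n})\to0$ by Lemma~\ref{lem:connect}. Concatenating trajectories gives $V(\varphi_0)\leq V(\varphi_{t_n})+S_{[t_n,0]}(\varphi)$, and we let $n\to\infty$.
\end{proof}

\begin{remark}
It matters in \eqref{eq:tail} that the past is infinite rather than long. Applied to the constant trajectory, \eqref{eq:tail} shows that $\ip{\xi^*}{\vartheta}<\infty$. Let $\zeta=(1-\varepsilon)\xi^*+\varepsilon\delta_n$ with $\varepsilon=1/\vartheta(n)$, so that $\ip{\zeta}{\vartheta}\to\ip{\xi^*}{\vartheta}+1$ as $n\to\infty$. By \eqref{eq:rates}, each $\zeta(z)\lambda_{z,z'}(\zeta)$ is at least $(1-(1+2c)\varepsilon)\xi^*(z)\lambda_{z,z'}(\xi^*)$, and the differences sum to $O(\varepsilon)$. As $H(\xi^*,\cdot)\geq0$, it follows that $L(\zeta,0)=O(\varepsilon)$. Thus the $\vartheta$-moment can be kept away from $\ip{\xi^*}{\vartheta}$ for any given time at arbitrarily small cost. This shows that \cite[Lemma~6.1]{YS}, as stated in the arXiv version, fails for small $\Delta$ and large $M$. The present proof needs no statement of that kind.
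\end{remark}

\section{The LDP upper bound}\label{sec:upper}

In this section we construct a trajectory that leads to $\xi$ from the infinite past at cost at most $W(\xi)$. We list countably many ways in which a sample path can misbehave, each much less likely than ending near $\xi$. We then take a limit of sample paths that end near $\xi$ and avoid more and more of them.

\begin{lemma}\label{lem:upper}
Let $W$ be a limit rate function and let $s=W(\xi)<\infty$. There is a trajectory $\varphi$ on $(-\infty,0]$ with $\varphi_0=\xi$ and $S_{(-\infty,0]}(\varphi)\leq s$.
\end{lemma}

\begin{proof}
Let $\mu^N$ be the stationary chain on $(-\infty,0]$. Choose a compact set $K$ with $\wp^N(\MZ\setminus K)\leq e^{-N(s+1)}$ for all $N$, and let $\omega(h)=(s+1+2\lu)/\log(1/h)$ for $0<h<1$. Given an integer $m\geq2$, consider the following requirements on a path $\psi$:
\begin{enumerate}[label=(\alph*)]
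\item $\psi_t\in K$, one requirement for each rational $t\leq0$;
\item $\sup_{r,t\in[a,b]}\|\psi_t-\psi_r\|\leq2\omega(b-a)$, one for each pair of rationals $a<b\leq0$ with $b-a<1$;
\item $\sum_iJ^{\alpha_i}_{[t_{i-1},t_i]}(\psi)\leq s+2/m$, one for each choice of rational data as in Lemma~\ref{lem:dual}.
\end{enumerate}
Enumerate them in an order that does not depend on $m$.

The chain $\mu^N$ violates any one requirement with probability at most $e^{-N(s+2/m)}$. For (a), this holds by stationarity. For (b), put $h=b-a$. Each jump has norm $2/N$, and the number $X$ of jumps in $(a,b]$ is stochastically dominated by a Poisson variable of mean $2\lu Nh$. Hence $\mathbb E\,h^{-X}\leq e^{2\lu N}$, and $\mathbb P(X>N\omega(h))\leq e^{-N(s+1)}$. For (c), use \eqref{eq:mart} on each interval, and then Markov's inequality.

On the other hand, by the definition of $W$, for all large $N$ in its subsequence,
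\begin{align*}
\mathbb P(\|\mu^N_0-\xi\|<1/m)\geq e^{-N(s+1/m)}>me^{-N(s+2/m)}.
\end{align*}
So for some $N$ there is a sample path $\psi^m$ of $\mu^N$ that satisfies $\|\psi^m_0-\xi\|<1/m$ and the first $m$ requirements.

By (a), we may pass to a subsequence along which $\psi^m_t$ converges for every rational $t\leq0$. Since $\omega(h)\to0$ as $h\to0$, (b) shows that $\psi^m_t$ is Cauchy for every $t\leq0$, and that the limit $\varphi_t$ is continuous in $t$. Clearly $\varphi_0=\xi$. Each $H(\cdot,\alpha_i)$ is bounded and continuous, so (c) and dominated convergence give \eqref{eq:sum}. Lemma~\ref{lem:dual} now yields $S_{(-\infty,0]}(\varphi)\leq s$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $W$ be a limit rate function. We show that $W=V$.
\begin{itemize}
\item ($W\leq V$). Choose $\nu$ with $W(\nu)=0$. Since $\mu_\nu$ has zero cost, Lemma~\ref{lem:lower} gives $W(\mu_\nu(t))=0$ for all $t\geq0$. By \ref{b} and lower semicontinuity, $W(\xi^*)=0$. Lemma~\ref{lem:lower}, applied to the trajectories that start at $\xi^*$, now gives $W\leq V$.
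\item ($V\leq W$). If $W(\xi)<\infty$, let $\varphi$ be the trajectory of Lemma~\ref{lem:upper}. By Lemma~\ref{lem:past}, $V(\xi)\leq S_{(-\infty,0]}(\varphi)\leq W(\xi)$.
\end{itemize}
By Proposition~\ref{prop:tight} and Section~\ref{sec:facts}, every subsequence of $\{\wp^N\}$ therefore has a further subsequence that satisfies the LDP with rate function $V$, and $V$ has compact level sets. Applying this to a subsequence that attains the $\liminf$ or the $\limsup$ in the theorem gives both bounds for the full sequence.

It remains to prove \eqref{eq:past}. Lemma~\ref{lem:past} shows that $V(\xi)$ is at most the infimum there. Conversely, a trajectory from $\xi^*$ to $\xi$ can be shifted to end at time $0$ and extended to the past by the constant $\xi^*$, at no extra cost. The extended trajectory tends to $\xi^*$ as $t\to-\infty$, so both versions of the infimum are at most $V(\xi)$. \qed

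\end{document}
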